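\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimb}{\dim_{\Box}}
\DeclareMathOperator{\dv}{div}

\title{Measurable circle squaring from Riemann sums and the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grabowski, M\'ath\'e and Pikhurko proved that two bounded subsets of $\R^k$ with the same positive measure, and with boundaries of upper box dimension less than $k$, are equidecomposable by translations using pieces that are both Lebesgue and Baire measurable. We give a short, self-contained proof. It uses no Fourier analysis, no discrepancy theorem, no matching or integral flow theorem, and no toast. It also gives Borel pieces when the two sets are Borel.
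\end{abstract}

\maketitle

\section{Introduction}

Write $\lambda$ for Lebesgue measure and $\dimb$ for upper box dimension.

\begin{theorem}\label{main}
Let $k\ge1$, and let $A,B\subseteq\R^k$ be bounded sets with non-empty interior such that $\lambda(A)=\lambda(B)$, $\dimb\partial A<k$ and $\dimb\partial B<k$. Then $A$ can be partitioned into finitely many pieces, each both Lebesgue and Baire measurable, which can be translated to form a partition of $B$.

More precisely, the pieces can be taken in the $\sigma$-algebra $\mathcal A$ generated by the Borel sets and the translates of $A$ and $B$.
\end{theorem}

\subsection*{Previous work}
Without measurability, this is Laczkovich's theorem \cite{L1,L2}, which solved Tarski's circle squaring problem. The first assertion is the main theorem of Grabowski, M\'ath\'e and Pikhurko \cite{GMP}. Marks and Unger \cite{MU1} obtained Borel pieces for Borel sets. M\'ath\'e, Noel and Pikhurko \cite{MNP} obtained Jordan measurable pieces of lower complexity, and Unger, Varadarajan and Weilacher \cite{UVW} lowered the complexity further. The results of \cite{MNP,UVW} include the second assertion. Other routes to Lebesgue measurable pieces were found by Cie\'sla and Sabok \cite{CS} and by Bowen, Kun and Sabok \cite{BKS1}.

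The simplest previous proof of Theorem~\ref{main} that we know follows the three-step plan of \cite{MU1}, with later simplifications.
\begin{enumerate}
\item \emph{Construct a bounded real flow from $A$ to $B$.} This rests on discrepancy estimates for large cubes in the orbits of a translation action on the torus. Laczkovich proved them for random translations, using the Erd\H os--Tur\'an--Koksma inequality and work of Niederreiter and Wills. Marks and Unger \cite{MU2} reproved them from the Erd\H os--Tur\'an inequality, and also obtained algebraic translations.
\item \emph{Round it to an integer flow.} The short algorithm of Bowen, Kun and Sabok \cite{BKS2} uses a toast (a nested family of finite sets with separated boundaries \cite{GJKS}), a theorem on the connectivity of boundaries in lattices, and two rounds of corrections along cycles.
\item \emph{Turn the integer flow into pieces.} This uses a Borel tiling of the orbits by large finite sets, together with a lower bound for the number of points of $A$ and $B$ in each tile \cite{MU1,MNP}.
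\end{enumerate}

\subsection*{What is new}
Our contribution is the proof, not the statement. We keep the plan of Marks and Unger, including their idea of obtaining the flow from successive averages, and replace the main tool in each step.
\begin{enumerate}
\item \emph{Density replaces equidistribution.} We do not average over cubes in an orbit. We choose one short word in each cell of a fine grid on the torus and average over these words. Such an average is a Riemann sum, so its error is immediate from the definition of box dimension. The short words come from greedy expansion in powers of $2^{1/q}-1$.
\item \emph{Rounding is a linear problem.} Modulo $1$, the flow is a closed form. We find a measurable primitive, lift it to $[0,1)$, and subtract the derivative of the lift. The correction is automatically bounded, so nothing about the geometry of boundaries is needed.
\item \emph{Fibres replace tiles.} Instead of shrinking $A$ and $B$ to fit in the torus, we enlarge them and wrap them around it many times. Each fibre then has more points than the flow needs to move, and the bijection can be written down directly.
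\end{enumerate}
To our knowledge, these three devices have not been used for circle squaring before. The auxiliary facts in the second step are known in substance and are credited in Section~\ref{sec:round}. We prove them all, so no cited result is used in the proof. We do not recover the finer regularity of the pieces obtained in \cite{MNP,UVW}.

\section{Setup}\label{sec:setup}

The hypothesis on the boundaries means that there are $\eps,C>0$ such that
\begin{equation}\label{eq:box}
\lambda\bigl((\partial A\cup\partial B)+[-h,h]^k\bigr)\le Ch^{\eps}\qquad(0<h\le1).
\end{equation}
In particular, $\partial A$ and $\partial B$ are closed null sets, hence nowhere dense. So $A$ and $B$, and with them all sets in $\mathcal A$, are Lebesgue and Baire measurable. It therefore suffices to find pieces in $\mathcal A$.

\subsection*{The translations}
Fix an integer $q\ge4$ with $q^{\eps}\ge6$, and put
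\[
\alpha=2^{1/q},\qquad c=\frac{2}{\alpha-1},\qquad D=k(q-1)\ge3 .
\]
Let $\T=\R^k/\Z^k$. Let $v_1,\dots,v_D\in\T$ be the vectors that have one coordinate in $\{\alpha,\alpha^2,\dots,\alpha^{q-1}\}$ and all other coordinates zero. Since $X^q-2$ is irreducible over $\mathbb Q$, they freely generate a subgroup $\Gamma\cong\Z^D$ of $\T$. For $\gamma=\sum_i m_iv_i\in\Gamma$, put $|\gamma|=\max_i|m_i|$. An \emph{orbit} is a coset of $\Gamma$.

For a function $g$ on $\T$, let $\Delta_ig(x)=g(x+v_i)-g(x)$. A \emph{flow} is a tuple $\phi=(\phi_1,\dots,\phi_D)$ of real functions on $\T$. We write
\[
\dv\phi=\sum_{i=1}^D\Delta_i\phi_i,\qquad \|g\|=\sup_{x\in\T}|g(x)|,\qquad \|\phi\|=\max_i\|\phi_i\| .
\]

\subsection*{Wrapping the sets around the torus}
For an integer $L\ge1$, put $E=CL^{k-\eps}$ and $M=\lceil12cE\rceil+D$. Both are $o(L^k)$ as $L\to\infty$, and $\lambda(A)>0$. So we can fix $L$ such that
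\begin{equation}\label{eq:L}
2DM\le L^k\lambda(A)-E .
\end{equation}
We will equidecompose the dilates $LA$ and $LB$. Regarding a point $x\in\T$ as a coset of $\Z^k$ in $\R^k$, define
\[
a(x)=\#(LA\cap x),\qquad b(x)=\#(LB\cap x).
\]

From now on, \emph{measurable} refers to the translation-invariant $\sigma$-algebra $\{LY:Y\in\mathcal A\}$, which contains the Borel sets. Functions on $\T$ are regarded as periodic functions on $\R^k$. The functions $a$ and $b$ are measurable. Measurability of real or $\R/\Z$-valued functions is preserved by translations, sums, differences, pointwise limits, and definitions by countably many Borel cases. All identities below hold at every point.

\section{A real flow from Riemann sums}

\begin{lemma}\label{dense}
For each $n\ge0$, every cube $\prod_{i=1}^k(t_i-q^{-n},t_i]$ in $\T$ contains some $\gamma\in\Gamma$ with $|\gamma|\le c\,3^n$.
\end{lemma}

\begin{proof}
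Let $\tau=\alpha-1$. Then $0<\tau\le1/q$, because $(1+1/q)^q\ge2$. Define the weight of an element of $\Z[\alpha]$ to be the sum of the absolute values of its coefficients in the basis $1,\alpha,\dots,\alpha^{q-1}$. Multiplication by $\alpha$ at most doubles the weight, so $\tau^j$ has weight at most $3^j$.

Given $t\in[0,1)$, subtract $\tau$ from it as many times as possible while staying non-negative, then $\tau^2$, and so on up to $\tau^n$. This gives $\xi=\sum_{j=1}^ns_j\tau^j$, with integers $0\le s_j<1/\tau$, such that
\[
0\le t-\xi<\tau^n\le q^{-n}.
\]
The weight of $\xi$ is at most $(3+\dots+3^n)/\tau\le c\,3^n$. Apply this to each coordinate $t_i\bmod1$.
\end{proof}

Partition $\T$ into a grid of $q^{nk}$ such cubes. Let $S_n\subset\Gamma$ consist of one point from each cube, given by Lemma~\ref{dense}, with $S_0=\{0\}$. Define
\[
P_ng(x)=q^{-nk}\sum_{\gamma\in S_n}g(x+\gamma).
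\]
These operators commute, they satisfy $\|P_ng\|\le\|g\|$, and $P_0$ is the identity.

\begin{lemma}\label{riemann}
For each $n\ge0$, both $P_na$ and $P_nb$ are everywhere within $E\,6^{-n}$ of $L^k\lambda(A)$.
\end{lemma}

\begin{proof}
Fix $x\in\T$, and let $Y\subset\R^k$ be the union of the cosets $x+\gamma$ with $\gamma\in S_n$. The set $L^{-1}Y$ has exactly one point in each cube of a grid in $\R^k$ of mesh $h=q^{-n}/L$. Thus
\[
L^{-k}P_na(x)=h^k\,\#(A\cap L^{-1}Y)
\]
is a Riemann sum for $\lambda(A)$. A cube that misses $\partial A$ contributes no error, and any other cube contributes an error of at most its volume. By \eqref{eq:box}, the total error is at most $Ch^\eps\le CL^{-\eps}6^{-n}$. The same argument applies to $B$, and $\lambda(B)=\lambda(A)$.
\end{proof}

The next proof works because the errors decay like $6^{-n}$, while the word lengths grow only like $3^n$.

\begin{proposition}\label{flow}
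There is a measurable flow $\phi$ with $\dv\phi=a-b$ and $\|\phi\|\le12cE$.
\end{proposition}

\begin{proof}
Let $g$ be bounded and measurable, and let $\gamma=\sum_im_iv_i$. Telescoping along a shortest path from $0$ to $\gamma$ with steps $\pm v_i$ gives
\[
g-g(\,\cdot+\gamma)=\sum_i\Delta_ig_i,
\]
where $g_i$ is, up to sign, a sum of $|m_i|$ translates of $g$. Averaging over $\gamma\in S_{n+1}$, we see that $g-P_{n+1}g$ is the divergence of a measurable flow of norm at most $c\,3^{n+1}\|g\|$.

Now put $f_n=P_n\cdots P_0(a-b)$. By Lemma~\ref{riemann},
\[
\|f_n\|\le\|P_n(a-b)\|\le2E\,6^{-n}.
\]
Taking $g=f_n$ above gives a measurable flow $\phi^{(n)}$ with
\[
\dv\phi^{(n)}=f_n-f_{n+1},\qquad\|\phi^{(n)}\|\le6cE\,2^{-n}.
\]
Since $f_0=a-b$ and $f_n\to0$, the sum $\phi=\sum_{n\ge0}\phi^{(n)}$ is as required.
\end{proof}

\section{Rounding}\label{sec:round}

We use discrete differential forms. A \emph{$j$-form} on $\T$, or on a single orbit, is an expression $\omega=\sum_I\omega_I\,e_I$. Here $I=\{i_1<\dots<i_j\}$ ranges over the $j$-element subsets of $[D]=\{1,\dots,D\}$, the product $e_I=e_{i_1}\wedge\dots\wedge e_{i_j}$ is taken in the exterior algebra on symbols $e_1,\dots,e_D$, and the coefficients $\omega_I$ are functions with values in $\R$ or in $\R/\Z$. Put
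\[
d\omega=\sum_{i,I}(\Delta_i\omega_I)\,e_i\wedge e_I,
\]
and call $\omega$ \emph{closed} if $d\omega=0$. Since the $\Delta_i$ commute, $dd=0$. The value $d\omega(x)$ depends only on the restriction of $\omega$ to the finite set
\[
N(x)=\{x,\,x+v_1,\dots,x+v_D\}.
\]
Forms on $\Z^D$ are defined in the same way, using the standard generators. We begin with the usual Poincar\'e lemma.

\begin{lemma}\label{poincare}
Let $j\ge1$. Every closed $j$-form $\omega$ on $\Z^D$ equals $d(H\omega)$ for a $(j-1)$-form $H\omega$. Each value of each coefficient of $H\omega$ is a finite integer combination of values of coefficients of $\omega$, given by a formula independent of $\omega$.
\end{lemma}

\begin{proof}
We prove this for all $D\ge0$ by induction. For $D=0$ we have $\omega=0$. For $D\ge1$, write $\omega=e_D\wedge\sigma+\sigma'$, where $\sigma$ and $\sigma'$ do not involve $e_D$. For $(m,t)\in\Z^{D-1}\times\Z$, put
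\[
\Sigma(m,t)=\sum_{0\le s<t}\sigma(m,s)-\sum_{t\le s<0}\sigma(m,s),
\]
so that $\Delta_D\Sigma=\sigma$. Then $\omega'=\omega-d\Sigma$ is closed and does not involve $e_D$. The terms containing $e_D$ in the equation $d\omega'=0$ say that $\Delta_D\omega'=0$. So $\omega'$ is independent of $t$, and may be regarded as a closed $j$-form on $\Z^{D-1}$. Put $H\omega=\Sigma+H\omega'$, with $H\omega'$ extended to be independent of $t$.
\end{proof}

To apply Lemma~\ref{poincare} on an orbit, we need an origin. There is no Borel choice of one origin in each orbit, but the following substitute is enough. It is a form of Weiss's theorem that Borel actions of $\Z^D$ are hyperfinite (see \cite{JKL}). The idea of shifting the marker sets comes from Boykin and Jackson \cite{BJ}; see also \cite[Appendix~A]{MU1}.

\begin{lemma}\label{origins}
There are Borel maps $p_n\colon\T\to\T$ $(n\ge0)$, with $p_n(x)\in x+\Gamma$, such that any two points $x,y$ in the same orbit satisfy $p_n(x)=p_n(y)$ for all sufficiently large $n$.
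\end{lemma}

\begin{proof}
Use the distance $\rho(x,y)=|x-y|$ within each orbit, with $\rho=\infty$ between different orbits. Let $r_n=10^n$. Only finitely many $\gamma\in\Gamma$ satisfy $|\gamma|\le8r_n$. So $\T$ can be partitioned into finitely many cubes, so small that $\rho(x,y)>8r_n$ for distinct points $x,y$ of the same cube. Go through these cubes in order, selecting all points of the current cube that are at distance more than $8r_n$ from every point selected earlier. This produces a Borel set $Z_n$ whose points are more than $8r_n$ apart, and such that $\rho(x,Z_n)\le8r_n$ for every $x$.

Let $W$ be the finite set $\{w\in\Gamma:|w|\le8\}$. By division with remainder, for all $x$ and $n$ there is $w\in W$ with $\rho(x,Z_n+r_nw)\le r_n$. So for each $x$, some $w\in W$ satisfies
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\frac{\rho(x,Z_n+r_nw)}{r_n}\le1 .
\end{equation}
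Let $w(x)$ be the first such $w$ in a fixed ordering of $W$. The function $x\mapsto w(x)$ is Borel, and it is constant on orbits because $r_n\to\infty$.

At most one point of $Z_n+r_nw(x)$ lies within distance $4r_n$ of $x$. Let $\pi_n(x)$ be this point if it exists, and let $\pi_n(x)=x$ otherwise. Put $p_0=\mathrm{id}$ and $p_n=\pi_n\circ p_{n-1}$. Then $p_{n-1}$ moves each point by at most $4(r_1+\dots+r_{n-1})\le r_n$.

Let $x$ and $y$ be in the same orbit. By \eqref{eq:liminf}, there are $n\ge1$ and $z\in Z_n+r_nw(x)$ with $\rho(x,y)\le r_n$ and $\rho(x,z)\le2r_n$. Both $p_{n-1}(x)$ and $p_{n-1}(y)$ are then within $4r_n$ of $z$. Hence $p_n(x)=z=p_n(y)$, and so $p_m(x)=p_m(y)$ for all $m\ge n$.
\end{proof}

The next lemma is a concrete instance of the principle, due to Feldman and Moore \cite{FM}, that hyperfinite equivalence relations have no cohomology in degrees at least $2$. For cohomology in the Borel setting, see also \cite{BILV}.

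\begin{lemma}\label{exact}
Let $j\ge2$. Every closed measurable $\R/\Z$-valued $j$-form $\omega$ on $\T$ equals $d\beta$ for a measurable $\R/\Z$-valued $(j-1)$-form $\beta$.
\end{lemma}

\begin{proof}
For $z\in\T$, identify $\Z^D$ with the orbit of $z$ by $m\mapsto z+\sum_im_iv_i$, and let $H_z$ be the resulting operator from Lemma~\ref{poincare}. For $z,z'$ in the same orbit, define forms on that orbit by
\[
\beta^z=H_z\omega,\qquad \eta^{z,z'}=H_z(\beta^{z'}-\beta^z).
\]
The second definition is legitimate because $\beta^{z'}-\beta^z$ is closed and has degree $j-1\ge1$. Thus $d\beta^z=\omega$ and $d\eta^{z,z'}=\beta^{z'}-\beta^z$ on the orbit. Now define forms on all of $\T$ by
\[
\beta_n(x)=\beta^{p_n(x)}(x),\qquad \eta_n(x)=\eta^{p_n(x),\,p_{n+1}(x)}(x).
\]
These are measurable. Indeed, on each of the countably many Borel sets where $p_n(x)-x$ and $p_{n+1}(x)-x$ take given values, their coefficients are fixed finite integer combinations of translates of the coefficients of $\omega$.

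Fix $x$. For all large $n$, both $p_n$ and $p_{n+1}$ are constant on $N(x)$, and therefore
\begin{equation}\label{eq:eventually}
d\beta_n(x)=\omega(x),\qquad d\eta_n(x)=\beta_{n+1}(x)-\beta_n(x).
\end{equation}
By the second identity, the sequence
\[
\tilde\beta_n=\beta_n-d(\eta_0+\dots+\eta_{n-1})
\]
is eventually constant at each point. Its limit $\beta$ is measurable. For each $x$ and all large $n$, the forms $\beta$ and $\tilde\beta_n$ agree on $N(x)$. So $dd=0$ and the first identity in \eqref{eq:eventually} give
\[
d\beta(x)=d\tilde\beta_n(x)=d\beta_n(x)=\omega(x).\qedhere
\]
\end{proof}

\begin{proposition}\label{round}
Let $\phi$ be a measurable flow with integer-valued divergence. Then there is an integer-valued measurable flow $\psi$ with $\dv\psi=\dv\phi$ and $\|\psi-\phi\|\le D$.
\end{proposition}

\begin{proof}
Identify flows with real $(D-1)$-forms by
\[
\phi=\sum_{i=1}^D(-1)^{i-1}\phi_i\,e_{[D]\setminus\{i\}},\qquad\text{so that}\qquad d\phi=(\dv\phi)\,e_{[D]} .
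\]
The reduction of $\phi$ modulo $1$ is closed and has degree $D-1\ge2$. Apply Lemma~\ref{exact}, and represent the values of the primitive by numbers in $[0,1)$. This gives a real measurable form $\beta$, with coefficients in $[0,1)$, such that $\phi\equiv d\beta\pmod1$.

The flow $\psi=\phi-d\beta$ is integer-valued, and $d\psi=d\phi$. Each coefficient of $d\beta$ is a signed sum of $D-1$ differences of numbers in $[0,1)$, so $\|\psi-\phi\|\le D$.
\end{proof}

\section{The pieces}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{flow} and~\ref{round}, there is an integer-valued measurable flow $\psi$ with $\dv\psi=a-b$ and $\|\psi\|\le M$. Adding the constant $M$ to each $\psi_i$ does not change the divergence, so we may assume instead that $0\le\psi_i\le2M$. Put
\[
v_0=0,\qquad \psi_0=b-(\psi_1+\dots+\psi_D).
\]
Lemma~\ref{riemann} with $n=0$ and inequality \eqref{eq:L} give $b\ge2DM$, so $\psi_0\ge0$. The equation $\dv\psi=a-b$ and the definition of $\psi_0$ now read
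\[
a(x)=\sum_{i=0}^D\psi_i(x+v_i),\qquad b(x)=\sum_{i=0}^D\psi_i(x).
\]

For each $x\in\T$, list the $a(x)$ points of $LA\cap x$ in lexicographic order. Cut the list into consecutive, possibly empty, blocks numbered $0,\dots,D$, where block $i$ has size $\psi_i(x+v_i)$. Likewise, list the $b(x)$ points of $LB\cap x$ and cut the list into blocks, where block $i$ has size $\psi_i(x)$.

Block $i$ of $LA\cap x$ has the same size as block $i$ of $LB\cap(x+v_i)$. Map the former onto the latter, preserving order. Every block is used exactly once, so this defines a bijection $LA\to LB$. Each point is moved by a vector in one of the cosets $v_0,\dots,v_D$ of $\Z^k$. Since $LA$ and $LB$ are bounded, only finitely many vectors occur.

It remains to check that the set of points moved by a given vector is measurable. The number of points that precede $y\in LA$ in its list is
\[
\sum_{m\in\Z^k,\ m<_{\mathrm{lex}}0}\mathbf 1_{LA}(y+m),
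\]
which is a measurable function of $y$. Hence so is the label $\ell_A(y)=(i,s)$, which records that $y$ is the $s$-th point of block $i$. The same holds for the corresponding label $\ell_B$ on $LB$. For a vector $t$ in the coset $v_i$, the set of points moved by $t$ is
\[
\bigcup_{s\ge1}\Bigl(\ell_A^{-1}(i,s)\cap\bigl(\ell_B^{-1}(i,s)-t\bigr)\Bigr),
\]
which is measurable. Scaling by $1/L$ gives an equidecomposition of $A$ and $B$ with pieces in $\mathcal A$ and translations in $L^{-1}\Z[2^{1/q}]^k$.
\end{proof}

\end{document}
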